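\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathrel{E}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\cl}{\mathsf{cl}}

\begin{document}
\title{Powerset, Choice and Loose Inductive Set Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no consistent quantifier bounded extension of $KP$ with Full Set Induction, Choice and Powerset is tight. Every such theory has infinitely many definitionally equivalent completions. The proof uses determinacy in place of the generic extensions of Glazer and Meadows, and so it also applies to $V=L$ and the Ground Axiom. We then show that neither Powerset nor Choice can be omitted. A quantifier bounded extension of $KP+V=L$ is solid iff it is tight iff, for some $n$, it proves that no level of $L$ satisfies $ZFC^{-}+{}$``$V_{\omega+n}$ exists''. And there is a single sentence, consistent with $ZF$, whose addition makes $KP$ solid.
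\end{abstract}

\maketitle
\tableofcontents

Distinct extensions of $PA$ are never bi-interpretable \citep{Visser}, and the same is true of $ZF$ \citep{Enayat}. Theories with this property are called \emph{tight}, and both examples have a stronger property called \emph{solidity}. In arithmetic the reason is induction. In set theory the known proofs use Replacement,\footnote{See \citep{ELM} for a recent analysis of its role.} and many natural fragments are not tight \citep{FH,FW,EL}, although there are solid proper subtheories of both $PA$ and $ZF$ \citep{GKL}. This leaves the question of what induction can achieve in set theory. Suppose we keep the Full Set Induction schema and allow any further axioms we like, provided that their quantifier complexity is bounded. Can the result be tight?

\citet{GM} gave a negative answer for a large class of theories. They showed that $KP$ is not tight. Their main theorem says that a consistent bounded extension of $KPC$, which is $KP$ with Choice, is not tight if it has the \emph{stable definable ground property}. Roughly, the theory must say that the universe is a nontrivial generic extension of a ground that can be recovered by a definition. They apply this to large cardinals and forcing axioms by checking that these survive a coding forcing. They also show that a solid bounded extension of the theory $MOST$ with Full Set Induction must prove a form of the Ground Axiom. These methods leave open what happens to theories, like those containing $V=L$, that have no generic extensions among their models.

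Our first result removes the hypothesis about grounds whenever Powerset is available. In fact, much less than Powerset is needed. Let $H_n$ be the sentence
\[
\exists\alpha\ \big(L_\alpha\models ZFC^-+\text{``$V_{\omega+n}$ exists''}\big).
\]

\begin{thm}\label{thm:loose}
Let $T=KPC+U$, where $U$ is quantifier bounded. Suppose that $T$ is consistent with Powerset, or merely with each sentence $H_n$. Then $T$ has infinitely many distinct completions that are pairwise definitionally equivalent. In particular, $T$ is neither tight nor solid.
\end{thm}

The second result shows that this hypothesis is exactly right for theories containing $V=L$.

\begin{thm}\label{thm:L}
For each $n\in\omega$, the theory $KP+V=L+\neg H_n$ is solid. Hence, if $T=KP+V=L+U$ with $U$ quantifier bounded, the following are equivalent:
\begin{enumerate}
\item $T$ is solid;
\item $T$ is tight;
\item $T\vdash\neg H_n$ for some $n\in\omega$.
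\end{enumerate}
\end{thm}

The third shows that Choice is needed, however much bounded Separation and Collection we add.

\begin{thm}\label{thm:sigma}
There is a sentence $\sigma$ such that $KP+\sigma$ is solid and such that $ZF+\sigma$ is consistent if $ZF$ is.
\end{thm}

Each proof builds on earlier ideas. Theorem \ref{thm:loose} starts from the Definable Countable Enumeration Lemma of \citet{GM}. We combine it with a flexible formula, in the tradition of \citet{Kripke} and the universal definitions of \citet{HWo} and \citet{HWi}, and with a variant of the game behind Martin's cone theorem and its pointed tree form \citep{Martin68}. Theorem \ref{thm:L} adapts the method that \citet{Friedman} used to compare possibly ill-founded levels of $L$. The model for Theorem \ref{thm:sigma} is built from towers of generic sets of sets, an idea of \citet{Monro} that has been developed by \citet{Shani} and \citet{HS}. The last of these also places a tree structure between the levels. In our towers, each layer of the membership relation is a quotient of the next, and this is what allows a tower to be recovered from an interpretation.

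Section \ref{sec:background} collects definitions and the results we quote. Sections \ref{sec:loose}, \ref{sec:L} and \ref{sec:sigma} prove the three theorems in turn.

\section{Background definitions}\label{sec:background}

We follow the conventions of \citet{GM}. The theory $KP$ includes Infinity and Full Set Induction, and $KPC$ adds that every set injects into an ordinal. A set of sentences is \emph{quantifier bounded} if all its members are $\Sigma_j$ for a single $j$. A \emph{bounded extension} is obtained by adding such a set, which need not be recursive. The theory $ZFC^-$ omits Powerset and includes Collection. When we work in a model, words like ``finite'' and ``formula'' are meant in the sense of that model, unless we add ``standard''.

\begin{defn}
\citep{Enayat} A theory is \emph{tight} if bi-interpretable extensions of it in the same language always have the same theorems. Call $\M$ a \emph{retract} of $\N$ if $\M\triangleright_{par}\N\triangleright_{par}\M'$ and an isomorphism $\M\cong\M'$ is parametrically definable over $\M$. A theory is \emph{solid} if, whenever one of its models $\M$ is a retract of another $\N$, an isomorphism $\M\cong\N$ is parametrically definable over $\M$.
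\end{defn}

Solid theories are tight, and both properties pass to extensions in the same language. If two structures on one domain define each other's relations without parameters, their complete theories are definitionally equivalent, and hence bi-interpretable.

We shall use three known results.

\begin{fact}\label{fact:enum}
\citep[Definable Countable Enumeration Lemma]{GM} If $T$ is a consistent bounded extension of $KPC$, then for some parameter-free formula $\theta$, it is consistent with $T$ that $\theta$ defines a class surjection from $\omega$ onto $V$.
\end{fact}

\begin{fact}\label{fact:det}
\citep{Martin75} For each arithmetical formula $\psi(x,y)$ with $x,y\in\omega^\omega$, there is $n\in\omega$ such that $ZFC^-+{}$``$V_{\omega+n}$ exists'' proves that the game with payoff $\psi$ is determined.\footnote{Sharp bounds can be found in \citep{AK}. We need only that some $n$ works.}
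\end{fact}

\begin{fact}\label{fact:L}
$KP$ proves the following for every infinite limit ordinal $\alpha$.\footnote{These belong to the elementary theory of $L$; see \citep[Chapter II]{Devlin}. Part (3) comes from the condensation proof of $GCH$, which shows that $\kappa$ is regular in $L_\alpha$ and that $V_{\omega+n}^{L_\alpha}\in L_\kappa$.}
\begin{enumerate}
\item The elements definable in $L_\alpha$ from a given set of parameters form an elementary substructure, which collapses to $L_\beta$ for some limit $\beta\leq\alpha$.
\item For each infinite limit $\gamma<\alpha$, there is a map in $L_\alpha$ from $\gamma$ onto $L_\gamma$.
\item If $\kappa=\aleph_{n+1}^{L_\alpha}$ exists, then $L_\kappa$ witnesses $H_n$.
\end{enumerate}
\end{fact}

Note that $KPC+\text{Powerset}$ proves every $H_n$. For any ordinal $\gamma$, the set $\mathcal{P}(\gamma)$ injects into an ordinal. So there is a least ordinal that does not inject into $\gamma$, and it is a cardinal above $\gamma$. Thus a sufficiently high limit level of $L$ has $n+1$ uncountable cardinals, and Fact \ref{fact:L}(3) applies.

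\section{With Powerset and Choice, bounded theories are never tight}\label{sec:loose}

Our target in this section is Theorem \ref{thm:loose}. Here is the plan. A model with a definable enumeration is essentially a model of arithmetic with one more function, its code. For each finite part $F$ of our theory, we find a strategy $s$ that produces codes for infinitely many models of $F$, each of which can define $s$. Those models can therefore define each other. The game becomes more complex as $F$ grows, but the formulae by which the models define each other do not change. This allows us to finish by compactness.

\subsection{Models that define their own codes}

Let $T$ be as in the theorem. Since $H_{n+1}$ implies $H_n$, the theory $T+\{H_n:n\in\omega\}$ is consistent. It is still a bounded extension of $KPC$, because the $H_n$ are numerical instances of one formula. By Fact \ref{fact:enum}, there is a formula $\theta$ for which
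\[
T^*=T+\{H_n:n\in\omega\}+\text{``$\theta$ defines a bijection from $\omega$ onto $V$''}
\]
is consistent. Here we have turned the surjection into a bijection by deleting repetitions, using full induction. Fix $\W\models T^*$, and fix $j$ such that every axiom of $T^*$ outside $KPC$ is $\Sigma_j$.

Fix a recursive way of representing each pair $\langle E,\nu\rangle$, where $E\subseteq\omega^2$ and $\nu\in\omega^\omega$, by a unique element of $\omega^\omega$.

\begin{defn}
For a finite set $F$ of sentences, let $\Mod_F(x)$ be the arithmetical formula saying that $x$ represents a pair $\langle E,\nu\rangle$ such that:
\begin{enumerate}
\item $\langle\omega,E\rangle\models F$;
\item $\nu$ is an isomorphism from $\langle\omega,+,\times\rangle$ onto the natural numbers of $\langle\omega,E\rangle$; and
\item $\langle\omega,E\rangle\models\theta(a,b)$ iff $a=\nu(b)$, for all $a,b\in\omega$.
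\end{enumerate}
Given such an $x$ and a formula $\zeta(u,v)$, let
\[
\zeta^x=\{\langle a,b\rangle:\langle\omega,E\rangle\models\zeta(\nu(a),\nu(b))\}.
\]
\end{defn}

For $z\in\omega^\omega$, the statement ``$\Mod_F(x)$ and $\zeta^x=z$'' is arithmetical. Put it in Skolem normal form, and let $\Tree(F,\zeta,z)$ be the tree of those finite approximations to $x$ and the Skolem functions that falsify no instance of the matrix. This tree is primitive recursive in $z$, uniformly in $F$ and $\zeta$, and any branch through it supplies an $x$ satisfying the statement. A \emph{rank function} for a tree is a set function into the ordinals that decreases as we pass to longer sequences.

The next lemma is a version of the familiar proof of $\omega$-model reflection from bar induction.

\begin{lem}\label{lem:branch}
Let $F$ be a standard finite set of sentences true in $\W$. Suppose that the standard formula $\zeta$ defines over $\W$ some $z\in(\omega^\omega)^\W$. Then $\Tree(F,\zeta,z)$ has no rank function in $\W$.
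\end{lem}

\begin{proof}
Work in $\W$ and write $\theta$ as a function. Let $a\E b$ iff $\theta(a)\in\theta(b)$, and let $\nu(a)=\theta^{-1}(a)$ for $a\in\omega$. Since $\theta$ is an isomorphism from $\langle\omega,E\rangle$ onto the universe, the class $x$ representing $\langle E,\nu\rangle$ satisfies $\Mod_F(x)$ and $\zeta^x=z$. Taking least witnesses gives definable Skolem functions. By induction, the finite initial segments of these class functions are sets, so they form a definable branch through the tree. The values of a rank function along this branch would be a nonempty definable class of ordinals with no least member.
\end{proof}

\subsection{A formula that can define any real}

Our models must recover a strategy without using parameters. For this we need a single formula that can be made to define any given real, in a model of any given finite part of $T^*$.

\begin{lem}\label{lem:flex}
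There is a formula $\zeta(u,v)$ with the following property. If $F\subseteq T^*$ is standard finite and $\W$ regards $B$ as a transitive set model of $ZFC^-$, then
\[
B\models\forall z\in\omega^\omega\ \exists x\ (\Mod_F(x)\wedge\zeta^x=z).
\]
\end{lem}

\begin{proof}
Call a finite set of sentences \emph{eligible} if each of its members is an axiom of $KPC$ or a true $\Sigma_j$ sentence. This is expressed using the partial truth predicate for $\Sigma_j$. We define $\zeta$ by the diagonal lemma. Call $\langle F,z\rangle$ \emph{refuted} if $F$ is eligible, $z\in\omega^\omega$, and $\Tree(F,\zeta,z)$ has a rank function. Let $\zeta(u,v)$ say:
\begin{quote}
There is a refuted pair $\langle F,z\rangle$, and $z(u)=v$ for the pair obtained by minimizing first the G\"odel number of $F$ and then $\theta^{-1}(z)$.
\end{quote}

We claim that no pair refuted in $\W$ has a standard first coordinate. Otherwise the minimal pair $\langle F,z\rangle$ also has $F$ standard. Since $F$ is eligible, its members are true in $\W$. Moreover, $\zeta$ defines $z$ over $\W$. This contradicts Lemma \ref{lem:branch}.

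Now let $F$ and $B$ be as in the statement and let $z\in(\omega^\omega)^B$. The set $F$ is eligible in $\W$, so $\Tree(F,\zeta,z)$ has no rank function in $\W$, and hence none in $B$. But $ZFC^-$ proves that a tree on $\omega$ with no rank function has a branch.
\end{proof}

\subsection{The game}

Consider games in which players I and II alternately choose natural numbers, producing $x\in\omega^\omega$ and $y\in\omega^\omega$ respectively. We regard each $z\in\omega^\omega$ as a strategy, which acts on codes for the opponent's previous moves. Write $z*y$ for the sequence that I produces by using $z$ against $y$, and $x\star z$ for the sequence that II produces by using $z$ against $x$. Write $i^\frown s$ for the sequence $\langle i,s(0),s(1),\ldots\rangle$, and $y^-$ for the result of deleting the first term of $y$.

Let $\Psi_F(s)$ be the arithmetical formula saying that for every $i\in\omega$, if $x_i=s*(i^\frown s)$, then
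\[
\Mod_F(x_i),\qquad\zeta^{x_i}\in\omega^\omega\qquad\text{and}\qquad x_i\star\zeta^{x_i}=i^\frown s.
\]

\begin{lem}\label{lem:game}
For each standard finite $F\subseteq T^*$, $\W\models\exists s\,\Psi_F(s)$.
\end{lem}

\begin{proof}
Let I win the play $\langle x,y\rangle$ iff
\[
x=y^-*y\quad\to\quad\big(\Mod_F(x)\ \wedge\ \zeta^x\in\omega^\omega\ \wedge\ y=x\star\zeta^x\big).
\]
This is a standard arithmetical formula. Choose $n$ for it by Fact \ref{fact:det}, and work in a level $B$ of $L^\W$ witnessing $H_n$.

No strategy $z$ is winning for II. Indeed, Lemma \ref{lem:flex} gives $x$ with $\Mod_F(x)$ and $\zeta^x=z$. If I plays this $x$, then $z$ replies with $x\star\zeta^x$, and the consequent is true. So I has a winning strategy $s$. If II plays $y=i^\frown s$, then $s$ replies with $x_i=y^-*y$. The antecedent is now true, so the consequent must be true as well. This is $\Psi_F(s)$, which is absolute between $B$ and $\W$.
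\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:loose}]
In the language of arithmetic with a function symbol $s$, consider $PA$ with induction for all formulae, together with $\Psi_F(s)$ for each finite $F\subseteq T^*$. By Lemma \ref{lem:game}, every finite part of this theory holds in an expansion of the natural numbers of $\W$. So it has a model $\mathcal{A}=\langle A,+,\times,s\rangle$.

For standard $i$, let $\langle E_i,\nu_i\rangle$ be the pair represented by $x_i$ in $\mathcal{A}$, and let $\M_i=\langle A,E_i\rangle$. Then $\M_i\models T^*$, and $E_i$ is definable over $\mathcal{A}$ without parameters.

Conversely, $\M_i$ defines $\nu_i$ as the inverse of its enumeration $\theta$. Pulling its own arithmetic back along $\nu_i$, it defines the operations $+$ and $\times$ of $\mathcal{A}$. It can then define $x_i$, $\zeta^{x_i}$ and $x_i\star\zeta^{x_i}=i^\frown s$. These definitions use no parameters and do not depend on $i$.

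Thus every $\M_i$ has the same parameter-free definable relations as $\mathcal{A}$, so the theories $Th(\M_i)$ are definitionally equivalent. They are distinct because they disagree about the first term of the sequence just defined.
\end{proof}

\subsection{Applications}

Since no preservation argument is required, the applications are immediate. Recall that $ZFC^{\Pi_n}$ is $KPC$ with Powerset, $\Pi_n$-Separation and $\Pi_n$-Collection, and that $MOST_{\mathrm{Ind}}$ is $KPC$ with Powerset and $\Sigma_1$-Separation.

\begin{cor}
None of the following theories is tight.
\begin{enumerate}
\item A consistent bounded extension of $MOST_{\mathrm{Ind}}$ or of $ZFC^{\Pi_n}$.
\item $KP$ together with the $\Sigma_n$-consequences of any consistent extension of $ZFC$.
\end{enumerate}
\end{cor}

\begin{proof}
Each is contained in a consistent bounded extension of $KPC+\text{Powerset}$.
\end{proof}

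This covers the large cardinals and forcing axioms treated by \citet{GM}, along with $V=L$, $V=L[\mu]$ and the Ground Axiom. In (2) the extension may be complete. Part (1) shows that the solidity hypothesis in their Ground Axiom theorem holds only for inconsistent theories.

\section{Solid theories of small levels of $L$}\label{sec:L}

We now turn to Theorem \ref{thm:L}. From here on, ``definable'' allows parameters.

\subsection{Comparing a model with its retract}

We begin with some tools that will also be used in Section \ref{sec:sigma}. If $\M$ is a retract of $\N$, we identify $\M$ with its copy $\M'$. Each model then consists of equivalence classes from the other, and whatever is definable over $\N$ is definable over $\M$.

Given a transitive set $X$ and a relation $R$ on it, let $L_0(X,R)=X$, let $L_{\alpha+1}(X,R)$ consist of the definable subsets of $\langle L_\alpha(X,R),\in,R\rangle$, and take unions at limits. When $X=\varnothing$ this is the usual hierarchy. Every member of the hierarchy is the value $t(\bar{x})$ of a \emph{term} at a finite tuple from $X$. A term is either a variable or has the form $\langle\alpha,\varphi,t_1,\ldots,t_r\rangle$, where the $t_i$ mention only stages below $\alpha$. The latter denotes the subset of $L_\alpha(X,R)$ defined by $\varphi$ from the values of the $t_i$. Thus a term can be coded by a finite sequence of ordinals.

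A relation between two models is a \emph{bisimulation} if, whenever it relates $x$ to $y$, every member of $x$ is related to a member of $y$ and conversely.

\begin{lem}\label{lem:basic}
Let $\M$ be a retract of $\N$, where both satisfy $KP$. The following hold for definability over $\N$.
\begin{enumerate}
\item Every nonempty definable subclass of $\M$ has an $\in^\M$-minimal member, and $\omega^\M$ is definably isomorphic to $\omega^\N$.
\item A definable bisimulation between the models is an isomorphism between transitive classes. In particular, definable isomorphisms between transitive classes cohere.
\item Definable isomorphisms $h:\langle X,\in,R\rangle\cong\langle X',\in,R'\rangle$ and $j:\delta\cong\delta'$, between transitive structures and ordinals of the two models, uniformly induce a definable isomorphism $L_\delta(X,R)\cong L_{\delta'}(X',R')$.
\item Neither model is definably isomorphic to a transitive set of the other.
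\end{enumerate}
\end{lem}

\begin{proof}
(1) Such a class is definable over $\M$, so it has a minimal member. By induction in $\N$, for each $k$ there is a sequence representing the first $k$ natural numbers of $\M$. This maps $\omega^\N$ onto an initial segment of $\omega^\M$ that is closed under successor, and no least number can be missing from it.

We may therefore identify the natural numbers and formulae of the two models. By induction on length, a finite sequence in either model is given by a finite sequence of representatives in the other, and conversely.

(2) Set Induction in $\N$ and Extensionality show that the relation is a one-to-one function, and it then preserves membership. The union of two bisimulations is a bisimulation.

(3) Relate $t(\bar{x})$ to $(jt)(h\bar{x})$. By induction on $\alpha\leq\delta$, this is an isomorphism between the stages indexed by $\alpha$ and by its counterpart. The successor step uses the fact that a definable isomorphism between set structures preserves satisfaction, which is proved by induction on formulae.

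(4) Otherwise one of the models would define its own satisfaction relation, contrary to Tarski's theorem.
\end{proof}

\subsection{The threshold}

The idea of the proof is to enlarge an isomorphism between levels of $L$ in a standard finite number of rounds. Each round that fails to finish the comparison produces a new cardinal in a common level.

\begin{proof}[Proof of Theorem \ref{thm:L}]
Let $\M$ be a retract of $\N$, where both satisfy $KP+V=L+\neg H_n$. We define over $\N$ isomorphisms $j_0\subseteq j_1\subseteq\cdots\subseteq j_{n+1}$, each from a union of limit levels of $\N$ onto a union of limit levels of $\M$. Lemma \ref{lem:basic} provides $j_0:L_\omega^\N\cong L_\omega^\M$.

Suppose we have $j_k$. If its domain or range is an entire model, then both are, by Lemma \ref{lem:basic}(4), and we are done. Otherwise Set Induction and Lemma \ref{lem:basic}(1) show that $j_k:L_{\gamma_k}^\N\cong L_{\gamma'_k}^\M$ for some limit ordinals $\gamma_k$ and $\gamma'_k$. For limits $\delta>\gamma_k$ of $\N$ and $\delta'>\gamma'_k$ of $\M$, let $r_{\delta,\delta'}$ relate $x$ to $x'$ if, for some formula $\varphi$ and some $a\in L_{\gamma_k}^\N$,
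\[
\text{$\varphi$ defines $x$ in $L_\delta^\N$ from $a,\gamma_k$}\quad\text{and}\quad\text{$\varphi$ defines $x'$ in $L_{\delta'}^\M$ from $j_k(a),\gamma'_k$}.
\]
Let $j_{k+1}$ be the union of $j_k$ with all those $r_{\delta,\delta'}$ that are isomorphisms $L_\delta^\N\cong L_{\delta'}^\M$. This is definable, and it is an isomorphism by Lemma \ref{lem:basic}(2).

Suppose toward a contradiction that $\gamma_{n+1}$ is defined. Work in $\N$ and let $\alpha=\gamma_{n+1}+\omega$. By Lemma \ref{lem:basic}(3), $j_{n+1}$ extends to a definable isomorphism $h$ from $L_\alpha$ onto $L^\M_{\gamma'_{n+1}+\omega}$. We claim that for $k\leq n$,
\[
\mathcal{P}(L_{\gamma_k})\cap L_\alpha\subseteq L_{\gamma_{k+1}}.
\]
Let $a\subseteq L_{\gamma_k}$ belong to $L_\alpha\setminus L_{\gamma_k}$. The least limit $\delta$ with $a\in L_\delta$ has the form $\beta+\omega$ for a limit $\beta\geq\gamma_k$. Consider the hull of $L_{\gamma_k}\cup\{\gamma_k\}$ in $L_\delta$. Since $\beta$ is definable in $L_\delta$, the hull contains some subset of $L_{\gamma_k}$ that is not in $L_\beta$. The collapse fixes this subset and the parameters, so the hull collapses to $L_\delta$ itself. Hence every member of $L_\delta$ is definable there from those parameters. It follows that $h\restriction L_\delta$ is one of the maps $r_{\delta,\delta'}$, and so $a\in L_{\gamma_{k+1}}$. This proves the claim.

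By the claim, Fact \ref{fact:L}(2) and Cantor's diagonal argument, $L_\alpha$ contains no map from $\gamma_k$ onto $\gamma_{k+1}$. So $L_\alpha$ has a cardinal in each of the $n+1$ intervals $(\gamma_k,\gamma_{k+1}]$. Since $\gamma_0=\omega$, Fact \ref{fact:L}(3) gives $\N\models H_n$, a contradiction.

Thus $KP+V=L+\neg H_n$ is solid, and (3) implies (1). We know that (1) implies (2). Finally, (2) implies (3) by Theorem \ref{thm:loose}, since $KP+V=L$ proves Choice.
\end{proof}

The least level of $L$ satisfying $ZFC^-+{}$``$V_{\omega+n}$ exists'' is a model of $KP+V=L+\neg H_n$. So Powerset cannot be replaced in Theorem \ref{thm:loose} by any fixed finite number of iterated powersets of $\omega$.\footnote{We do not classify the bounded extensions of $KPC$ that refute some $H_n$ without proving $V=L$. There the forcing results of \citet{GM} give information that Theorem \ref{thm:loose} does not.}

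\section{A solid theory without Choice}\label{sec:sigma}

It remains to prove Theorem \ref{thm:sigma}. The sentence $\sigma$ will say that the universe is constructed from certain towers. Each tower has an ordinal at its base, and each higher level consists of generic-looking subsets of the level below. In a model with nonstandard numbers, points at nonstandard levels behave like atoms: they are moved by automorphisms that fix every ordinal. We shall see that a retraction must respect these points. We also arrange that the upper part of a tower determines the whole tower, including the ordinal at its base. A retraction therefore has to respect everything.

\subsection{Towers}

We work in $KP$. Let $\kappa$ be a limit of limit ordinals, and for $\beta<\kappa$ let
\[
D(\beta)=\{\alpha<\kappa:\alpha\neq\beta,\text{ and $\beta\leq\alpha+1$ if $\beta$ is a successor}\}.
\]
It will be convenient to give towers negative levels, which simply repeat this relation.

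\begin{defn}
A \emph{tower on} $\kappa$ consists of sets $A_n$ and maps $p:A_{n+1}\to A_n$ for $n\in\mathbb{Z}$. For $n<0$ we require that $A_n=A_{n+1}=\kappa$ and that $p$ is the identity. For $n\geq0$ we require that $A_{n+1}\subseteq\mathcal{P}(A_n)$.

A \emph{point} $a$ of level $\ell(a)=n$ is a member of $A_n$ tagged with $\kappa$ and $n$. We call $a$ a \emph{child} of its \emph{parent} $pa$. For points $a$ and $b$ of levels $n$ and $n+1$ in the same tower, let $a\E b$ mean that $a\in b$ if $n\geq0$, and that $a\in D(b)$ if $n<0$. No other pairs are related by $E$. We further require the following.
\begin{itemize}
\item[(T1)] If $a\E b$, then $pa\E pb$.
\item[(T2)] Let $\ell(b)\geq0$, let $Y$ be a finite set of points, and let $Y_0,Y_1\subseteq Y$. Suppose that $py\E b$ for all $y\in Y_0$ and $b\E py$ for all $y\in Y_1$. Then $b$ has a child $a\notin Y$ such that $Y_0=\{y\in Y:y\E a\}$ and $Y_1=\{y\in Y:a\E y\}$.
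\item[(T3)] Every point of level $1$ contains at least two limit ordinals.
\end{itemize}
\end{defn}

We call $a$ and $b$ \emph{adjacent} if $a\E b$ or $b\E a$, and we write $\Up(a)=\{b:a\E b\}$.

\begin{lem}\label{lem:tower}
In any tower:
\begin{enumerate}
\item a point has one child if its level is negative, and infinitely many otherwise;
\item no point is adjacent to its parent;
\item $p[\Up(a)]=\Up(pa)$;
\item $\Up(a)$ is nonempty and determines $a$;
\item if $\ell(w)=\ell(u)+2$, then $u\E z\E w$ for some $z$; and
\item on level $0$, $\alpha\leq\beta$ iff $\Up(p\alpha)\cup\{\alpha\}\subseteq\Up(p\beta)\cup\{\beta\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (3) follow from (T1) and (T2), with the negative levels being trivial. A counterexample to (2) would descend by (T1) to some $\beta\in D(\beta)$. For (6), note that $\Up(p\alpha)\cup\{\alpha\}$ consists of the non-successors and the ordinals up to $\alpha+1$.

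For (4), if $\alpha<\beta$ lie on a negative level, then $\beta+1\in\Up(\beta)\setminus\Up(\alpha)$. Now let $a\neq a'$ lie on a level $n\geq0$. Inductively there is $b\in\Up(pa)$, and (T2) gives a child of $b$ in $\Up(a)\setminus\Up(a')$.

For (5), if $\ell(w)\leq1$, take a limit ordinal $z\E w$ different from the ordinal $u$. Otherwise we inductively have $pu\E z'\E pw$, and (T2) gives a suitable child of $z'$.
\end{proof}

A \emph{system} $\A$ assigns a tower on $\kappa$ to each $\kappa$ in a nonempty class of indices, in such a way that $\A\restriction(\kappa+1)$ is a set for each index $\kappa$. Let $X_\kappa$ be the transitive set consisting of the ordinals up to $\kappa$ and the members of the levels of the towers in $\A\restriction(\kappa+1)$. Let $R_\kappa(\mu,n,x,y)$ say that $\mu\leq\kappa$, $n\in\omega$, and $x$ lies on level $n+1$ of the tower on $\mu$ and has parent $y$.

An $\A$\emph{-term} is a variable, an ordinal constant, or a term for one of the hierarchies $L_\alpha(X_\kappa,R_\kappa)$, labelled by $\kappa$, in which some variables may have been replaced by ordinal constants. We evaluate it at a finite tuple $\bar{a}$ of points by substituting the set underlying $a_i$ for the $i$th variable. If a labelled term receives an argument outside $X_\kappa$, its value is $\varnothing$. We renumber variables without comment when concatenating tuples.

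A set or tuple of points of nonnegative level is \emph{closed} if it contains the parent of each of its points of positive level. Tuples are finite and may have repetitions. We write $\cl(a)$ for the least closed set containing $a$. For closed tuples, $\bar{a}\equiv_n\bar{b}$ means that $a_i\mapsto b_i$ is a well-defined isomorphism for $\ell$, $p$ and $E$ that is the identity on levels $\leq n$.

By applying (T2) in order of increasing level, we can add finitely many points of positive level to a finite closed set, with any prescribed parents and edges that respect (T1). The new points can be chosen outside any given finite set. We call this \emph{realizing} the prescription.

\begin{defn}
A system $\A$ is \emph{generating} if:
\begin{enumerate}
\item every set is $t(\bar{a})$ for some $\A$-term $t$ and closed tuple $\bar{a}$; and
\item whenever $\bar{a}\equiv_1\bar{b}$ and $s,t$ are $\A$-terms, $s(\bar{a})\in t(\bar{a})$ iff $s(\bar{b})\in t(\bar{b})$, and $s(\bar{a})=t(\bar{a})$ iff $s(\bar{b})=t(\bar{b})$.
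\end{enumerate}
\end{defn}

For a system given by a formula, this is a single first-order assertion.

\subsection{Automorphisms and supports}\label{subsec:aut}

Let $\M_0$ be a countable model of $KP$ with a definable generating system $\A$. Let $\M$ be a countable elementary extension with a natural number above all those of $\M_0$. We call the elements of $\M_0$ \emph{old}. A natural number is \emph{large} if it exceeds every old one. A point is \emph{high} if its level is large, and \emph{low} otherwise. Notice that the parent of a high point is high, as is any point adjacent to it.

Let $G$ be the group of automorphisms of $\M$ that preserve $\A$ and fix all ordinals and low points. We have $g(t(\bar{a}))=t(g\bar{a})$ for $g\in G$. Every old element is the value of a term at low points, so $G$ fixes every old element.

\begin{lem}\label{lem:hom}
\begin{enumerate}
\item If $\bar{a}\equiv_c\bar{b}$ with $c$ large, then some $g\in G$ sends $\bar{a}$ to $\bar{b}$.
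\item Let $Z$ be finite and closed, and let $Y$ be a finite set of points preserved by every $g\in G$ that fixes $Z$ pointwise. Then every high point of $Y$ belongs to $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $\bar{a}\equiv_{m+1}\bar{b}$ and that $\bar{a}'$ is a closed extension of $\bar{a}$. Send the new points of level $\leq m$ to themselves. This keeps the map an isomorphism, since these points are adjacent only to points of level $\leq m+1$. Then realize images for the remaining points. We obtain an extension $\bar{b}'$ of $\bar{b}$ with $\bar{a}'\equiv_m\bar{b}'$.

Since $c-k$ is large for every standard $k$, we can repeat this in an external back-and-forth construction. It gives increasing sequences of tuples $\bar{a}^k\equiv_{c-k}\bar{b}^k$, starting from $\bar{a}$ and $\bar{b}$, such that every closed tuple of $\M$ is eventually included on each side. Let $g(t(\bar{a}^k))=t(\bar{b}^k)$. As $\A$ is generating, this is a well-defined automorphism. Taking $t$ to be a constant shows that $g$ fixes the ordinals. Taking $t$ to be a variable shows that $g(a^k_i)=b^k_i$. Hence $g$ preserves $\A$ and fixes the low points.

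(2) Let $a\notin Z$ be high. Realize a sibling $a'\notin Y$ of $a$ that has the same edges as $a$ to the other points of $Z\cup\cl(a)$. By (1), some $g\in G$ fixes $Z$ pointwise and sends $a$ to $a'$. So $a\notin Y$.
\end{proof}

Next we show that the elements of any interpreted structure have least supports.

\begin{lem}\label{lem:support}
Let $Q$ be a structure interpreted in $\M$ with old parameters, so that $G$ acts on $Q$. There are an old number $n$ and a function $S$, definable with old parameters, such that for each $e\in Q$:
\begin{enumerate}
\item $S(e)$ is a finite set of points of level $>n$, and it contains the parent of each of its points of level $>n+1$; and
\item every $g\in G$ that fixes the high points of $S(e)$ fixes $e$.
\end{enumerate}
Suppose, moreover, that $Q$ is a model of $KP$ with a system, and that both the system and an isomorphism $\omega^Q\cong\omega^\M$ are definable with old parameters. Then $G$ fixes the ordinals and low points of $Q$.
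\end{lem}

\begin{proof}
Write $t[\bar{a}]$ for the element of $Q$ represented by $t(\bar{a})$. An equation between such expressions includes the assertion that they are defined. By Lemma \ref{lem:hom}(1), every large $n$ has the property that, for all terms and closed tuples,
\[
\bar{a}\bar{c}\equiv_n\bar{b}\bar{d}\quad\Longrightarrow\quad\big(s[\bar{a}]=t[\bar{c}]\ \leftrightarrow\ s[\bar{b}]=t[\bar{d}]\big).\tag{$*$}
\]
Let $n$ be the least positive number with this property. It is old by elementarity. Let $S(e)$ be the set of points of level $>n$ that occur in every closed $\bar{a}$ for which $e$ has the form $t[\bar{a}]$. Then (1) is clear.

For (2), fix $e=t[\bar{a}]$. Let $Z$ consist of $S(e)$ and the points of $\bar{a}$ of level $\leq n$. Call $\bar{b}$ a \emph{copy} if $\bar{a}\equiv_n\bar{b}$ by a map that fixes $Z$ pointwise. If $g$ is as in (2), then $g\bar{a}$ is a copy and $ge=t[g\bar{a}]$. So it suffices to show that $t$ represents $e$ at every copy.

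Among the copies $\bar{c}$ with $t[\bar{c}]=e$, choose one sharing as few points as possible with $\bar{a}$. Suppose they share some $z\notin Z$. Then $e=s[\bar{d}]$ for a closed $\bar{d}$ omitting $z$. Replace the points of $\bar{c}$ that have level $>n$ and lie outside $\bar{d}$ by new points outside $\bar{a}$, realizing a tuple $\bar{c}'$ with $\bar{c}'\bar{d}\equiv_n\bar{c}\bar{d}$. This is a copy, since $\bar{d}$ includes $S(e)$, and $t[\bar{c}']=e$ by $(*)$. But it shares fewer points with $\bar{a}$. Hence $\bar{c}$ and $\bar{a}$ share only $Z$.

Now let $\bar{b}$ and $\bar{b}'$ be copies that share only $Z$. Realize a copy $\bar{c}'$ whose new points are joined to each of $\bar{b}$ and $\bar{b}'$ just as $\bar{c}$ is joined to $\bar{a}$. This is possible because the two prescriptions agree on $Z$ and each respects (T1). By $(*)$, $t[\bar{b}]=t[\bar{c}']=t[\bar{b}']$. For an arbitrary copy $\bar{b}$, realize a third copy that shares only $Z$ with $\bar{a}$ and with $\bar{b}$. It follows that $t[\bar{b}]=t[\bar{a}]$, which proves (2).

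For the last assertion, first let $e=t[\bar{a}]$ be an ordinal of $Q$ and let $c$ be large. Realize $\bar{b}\equiv_c\bar{a}$ whose points above level $c$ are new and are not adjacent to any point of $\bar{a}$ above level $c$. Then $\bar{a}\bar{b}\equiv_c\bar{b}\bar{a}$, so a member of $G$ exchanges the ordinals $t[\bar{a}]$ and $t[\bar{b}]$. As it preserves their order, they are equal. So $S(e)$ has no point above level $c$. Since $c$ was arbitrary, $S(e)$ has no high points, and $G$ fixes $e$.

Finally, let $\Phi(k)$ say that there is a common bound on the levels occurring in $S(e)$, as $e$ ranges over the points of $Q$ of level $\leq k$. For old $k$, $\Phi(k)$ holds iff $G$ fixes all those points. Indeed, if there is a bound then there is an old one, and (2) applies. Conversely, if $G$ fixes $e$, then $S(e)$ has no high points by Lemma \ref{lem:hom}(2), so any large number is a bound. We thus have $\Phi(0)$, and Extensionality in $Q$ gives $\Phi(k)\to\Phi(k+1)$ for old $k$. By elementarity and induction in $\M_0$, $\Phi(k)$ holds for all old $k$.
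\end{proof}

\subsection{Retractions preserve towers}

We are now ready for the central step.

\begin{prop}\label{prop:rigid}
Let $\M$ be a retract of $\N$, where these are models of $KP$ with definable generating systems $\A$ and $\B$. Then there is a map, definable over $\N$, that carries each tower of $\A$ isomorphically onto a tower of $\B$. It preserves levels, $p$, $E$ and the order of level $0$.
\end{prop}

\begin{proof}
Name the parameters, pass to a countable elementary submodel of $\M$, and then extend it as in Section \ref{subsec:aut}. The interpreted model $\N$ is extended in the same way. It suffices to define the map in the extension using old parameters.

Let $G$ and $H$ be the groups associated with $\M$ and $\N$. By Lemma \ref{lem:support}, $G$ acts on $\N$ through members of $H$, and $H$ acts on $\M$ through members of $G$. If we pass from $g\in G$ to $\N$ and back to $\M$, we recover $g$, since $\M$ is a retract. The lemma also gives supports $S(e)$ in $\A$ for $e\in\N$, and supports $S'(x)$ in $\B$ for $x\in\M$. The function $S$ commutes with $G$, and $S'$ commutes with $H$.

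\emph{Step 1: matching high points.} Let $a$ be a high point of $\A$, and consider the finite set
\[
Y_a=\bigcup\{S(b):b\in S'(a)\}.
\]
Every $g\in G$ that fixes $a$ preserves $Y_a$. So Lemma \ref{lem:hom}(2) gives
\[
\text{every high point of $Y_a$ lies in $\cl(a)$.}\tag{$\dagger$}
\]
Conversely, if $g\in G$ fixes $Y_a$ pointwise, then it fixes $S'(a)$ pointwise, and hence fixes $a$. Closing $Y_a$ under $p$ adds only low points, so the same lemma gives $a\in Y_a$.

Take any $b\in S'(a)$ with $a\in S(b)$. Then $b$ is high, for otherwise $G$ would preserve $S(b)$. Suppose that $h\in H$ fixes $b$. Then $b\in S'(ha)$, so $a\in\cl(ha)$ by $(\dagger)$. As $a$ and $ha$ have the same level, $ha=a$. Thus $h$ preserves $S'(a)$, and Lemma \ref{lem:hom}(2) shows that all the high points of $S'(a)$ lie in $\cl(b)$. So $b$ is the unique point of greatest level in $S'(a)$. Call it $f(a)$.

The map $f$ commutes with $H$, and $a$ and $f(a)$ have the same stabilizer in $H$. Also $f$ is injective, since by $(\dagger)$, $a$ is the point of greatest level in $S(f(a))$.

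\emph{Step 2: $f$ maps the children of $a$ onto the children of $f(a)$.} Let $u$ be a child of $a$ and let $z=pf(u)$. Every member of $H$ that fixes $f(u)$ fixes $u$, $a$ and $f(a)$. Hence $f(a)\in\cl(f(u))$, and so $f(a)\in\cl(z)$ by injectivity.

Now $z\in S'(u)$ and $z\neq f(u)$, so $u\notin S(z)$ by Step 1. By $(\dagger)$, the high points of $S(z)$ lie in $\cl(a)$. Let $h\in H$ fix $f(a)$, and let $g\in G$ be its action on $\M$. Then $g$ fixes $a$, and hence $z$. So
\[
hz=pf(hu)=pf(gu)=gz=z.
\]
Therefore $z\in\cl(f(a))$, and we conclude that $z=f(a)$. By Lemmas \ref{lem:tower}(2) and \ref{lem:hom}(1), the stabilizer of $f(a)$ is transitive on its children. So every child of $f(a)$ is the image of a child of $a$.

\emph{Step 3: adjacency.} We claim that distinct high points $a$ and $b$ of either system are adjacent iff the following test succeeds.
\begin{quote}
There are a child $u$ of $a$ and children $v,v'$ of $b$ such that some member of $H$ fixing $a$ and $b$ sends $v$ to $v'$, but no member of $H$ fixing $u$ and $b$ does so.
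\end{quote}
Lemma \ref{lem:hom} applies on both sides, since every member of $G$ is induced by a member of $H$. Let $Z=\cl(a)\cup\cl(b)$. If $a$ and $b$ are adjacent, realize new children $u,v,v'$ with no edges to $Z$, such that $u$ is adjacent to $v$ and not to $v'$. These pass the test.

Suppose instead that $a$ and $b$ are not adjacent, and that a member of $H$ fixing them sends $v$ to $v'\neq v$. Then $v$ and $v'$ lie outside $Z$ and have the same edges to it. By (T1), neither is adjacent to $u$. So Lemma \ref{lem:hom}(1) lets us send $v$ to $v'$ while fixing $Z\cup\{u\}$ pointwise, and the test fails.

By the claim and Step 2, $a$ and $b$ are adjacent iff $f(a)$ and $f(b)$ are.

\emph{Step 4: every point adjacent to $f(a)$ is in the range of $f$.} Suppose $z$ is a counterexample, and let $w$ be a child of $z$. By Step 2, $w$ is not in the range either. Let $Z$ be the closure of $S(w)\cup\{a\}$, and let $Y=\bigcup\{S'(y):y\in Z\}$. By (T2) and Step 2, there are children $f(u)$ and $f(u')$ of $f(a)$, outside $Y$ and with no edges to $Y\setminus\{w\}$, such that only $f(u)$ is adjacent to $w$.

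We have $f(y)\in Y\setminus\{w\}$ for every high $y\in Z$. So by Step 3, $u$ and $u'$ lie outside $Z$ and have no edges to it. Some $g\in G$ therefore fixes $Z$ pointwise and sends $u$ to $u'$. But then $g$ fixes $w$ and sends $f(u)$ to $f(u')$, which is impossible.

\emph{Step 5: the direction of edges.} Let $d(a)=\ell(f(a))-\ell(a)$. By Step 2, $d(pa)=d(a)$. If $a\E b$, then $d(b)=d(a)$ when $f$ keeps the direction of the edge, and $d(b)=d(a)-2$ when $f$ reverses it. In either case $d(b)\leq d(a)$. Now Lemma \ref{lem:tower}(5) gives $z$ with $p^3b\E z\E a$, so
\[
d(a)\leq d(z)\leq d(p^3b)=d(b).
\]
Hence no edge is reversed. Together with Step 4, this gives $f[\Up(a)]=\Up(f(a))$ for all high $a$.

\emph{Step 6: extending downward.} Regard $f$ as the partial function, definable over $\N$, that selects the unique point of greatest level in $S'(a)$. For every large $m$ we have shown:
\begin{quote}
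$f$ is defined and injective on the points of level $\geq m$, satisfies $f[\Up(a)]=\Up(f(a))$ there, and satisfies $f(pa)=pf(a)$ when $\ell(a)>m$.
\end{quote}
The least positive $m$ with this property is old. Fix it, discard the values of $f$ below level $m$, and instead put $f(p^ka)=p^kf(a)$ for $\ell(a)=m$ and $k\in\omega$. This is a single definition over $\N$. We show by induction on $k$ in $\N$ that the displayed property holds with $m-k$ in place of $m$. If it does and $\ell(a)=m-k$, then Lemma \ref{lem:tower}(3) gives
\[
\Up(pf(a))=p[\Up(f(a))]=pf[\Up(a)]=fp[\Up(a)]=f[\Up(pa)].
\]
By Lemma \ref{lem:tower}(4) for $\B$, $pf(a)$ depends only on $pa$. So $f$ is well-defined on the next level down and satisfies the required equations. If $f(x)=f(y)$, with both levels at least $m-k-1$, then $f[\Up(x)]=f[\Up(y)]$. The induction hypothesis gives $\Up(x)=\Up(y)$, and so $x=y$. This completes the induction.

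By Lemma \ref{lem:tower}(5), applying $\Up$ twice to a point gives an entire level of its tower. So $f$ maps each level of a tower onto a level of a tower. Since it commutes with $p$, it maps each tower isomorphically onto a tower, possibly with a shift in levels. The shift is zero by Lemma \ref{lem:tower}(1), and the order of level $0$ is preserved by Lemma \ref{lem:tower}(6).
\end{proof}

On points of nonnegative level, the map of Proposition \ref{prop:rigid} induces a bisimulation between the underlying sets. This has a consequence that will let us define our system without parameters.

\begin{cor}\label{cor:unique}
A model of $KP$ has at most one definable generating system.
\end{cor}

\begin{proof}
Apply the proposition to the identity retraction. By Lemma \ref{lem:basic}(2), the induced bisimulation coheres with the identity. So each tower of either system is a tower of the other.
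\end{proof}

\subsection{A model with a generating system}

Let $K$ be the class of cardinals $\lambda^+$ with $\lambda=\aleph_\lambda$, as computed in $L$. We force over a countable transitive model of $ZF+V=L$, which we call $L$. As usual, each finite part of the conclusion needs only finitely many axioms in the ground, so the result is a relative consistency proof.

For each $\kappa\in K$ and $\beta<\kappa$, take a copy of the tree $\omega^{<\omega}$ whose root is $\beta$, tagged with $\kappa$. Call the members of these trees \emph{nodes}, and write $p$ for the parent map. Let $\mathbb{P}$ be the finite support product of the following factors:
\begin{itemize}
\item for each node of level $1$ with root $\beta$ and tag $\kappa$, the partial functions from $D(\beta)$ to $2$ of size less than $\kappa$; and
\item for each pair $\langle v,u\rangle$ of nodes with the same tag and levels $n$ and $n+1$, where $n\geq1$, a factor that chooses one bit.
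\end{itemize}
Take a filter meeting every definable dense class. If $u$ has level $1$ and $\alpha$ is a root with the same tag, let $\alpha\E u$ iff the generic function for $u$ has value $1$ at $\alpha$. On higher levels, let $v\E u$ iff $pv\E pu$ and the bit for $\langle v,u\rangle$ is $1$. Let $x_u$ be the ordinal $u$ if $u$ is a root, and let $x_u=\{x_v:v\E u\}$ otherwise.

The nodes satisfy (T1) by construction. They satisfy (T2) and (T3) by density, since a condition involves only finitely many factors. Distinct nodes with the same tag and level give distinct sets $x_u$: this follows from genericity on level $1$, and inductively from (T2) above it. So these sets form a system $\A$ indexed by $K$. Let
\[
M_\kappa=\bigcup_\alpha L_\alpha(X_\kappa,R_\kappa)\qquad\text{and}\qquad M=\bigcup_{\kappa\in K}M_\kappa.
\]
Each $M_\kappa$ is the least inner model of $ZF$ containing $\A\restriction(\kappa+1)$ in the extension by the factors with tag at most $\kappa$. That part of the forcing has size $\kappa$, and the $M_\kappa$ form an increasing chain.

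Every member of $M$ has a name of the form $t(\dot{x}_{\bar{u}})$. Atomic statements about these names are handled by complete set subforcings of $\mathbb{P}$. The usual recursion then gives a definable forcing relation and a truth lemma for each formula relativized to $M$. A permutation $\pi\in L$ of a set of nodes, extended by the identity, acts on $\mathbb{P}$ if it preserves $p$ and fixes the roots. It sends $t(\dot{x}_{\bar{u}})$ to $t(\dot{x}_{\pi\bar{u}})$.

We need a continuity lemma in the style of \citet{HL}. A \emph{sketch} specifies the length, equalities, levels, parents, edges and level $0$ entries of a closed tuple. For each entry of level $1$, it also gives a condition in the corresponding factor, as an approximation to the characteristic function of that entry. A tuple \emph{fits} the sketch if it meets these specifications. Sketches belong to $L$.

\begin{lem}\label{lem:cont}
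For each formula $\varphi$ there is a class $C_\varphi$, definable over $L$, such that for all $\A$-terms $\bar{t}$ and closed tuples $\bar{a}$,
\[
M\models\varphi(\bar{t}(\bar{a}))\quad\Longleftrightarrow\quad\text{$\bar{a}$ fits a sketch $\rho$ with $\langle\bar{t},\rho\rangle\in C_\varphi$}.
\]
\end{lem}

\begin{proof}
Let $\langle\bar{t},\rho\rangle\in C_\varphi$ iff the trivial condition forces that $\varphi^M(\bar{t}(\bar{a}))$ holds for every $\bar{a}$ fitting $\rho$. The implication from right to left is clear.

Suppose that $M\models\varphi(\bar{t}(x_{\bar{u}}))$. Choose a condition $q$ in the generic that forces this and decides all bits for pairs from $\bar{u}$. Let $q_0$ be its restriction to the factors indexed entirely within $\bar{u}$. Given $r\leq q_0$, there is a permutation $\pi$ that fixes $\bar{u}$ and moves every other node indexing a factor of $q$ away from the nodes indexing factors of $r$. Then $\pi q$ is compatible with $r$. It follows that $q_0$ already forces $\varphi^M(\bar{t}(\dot{x}_{\bar{u}}))$.

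Let $\rho$ be the sketch of $x_{\bar{u}}$ whose approximations are those in $q_0$. Consider any generic filter and any tuple $x_{\bar{v}}$ that fits $\rho$ in its extension. Choose $\pi$ with $\pi\bar{u}=\bar{v}$. The condition $\pi q_0$ agrees with this filter on the factors of level $1$. It also agrees on the bit of each pair whose parents are related by $E$, since $\rho$ records that bit as an edge. The finitely many remaining bits of $\pi q_0$ have no effect on $E$. Changing them gives a generic filter that contains $\pi q_0$ and produces the same sets $x_w$. So $\varphi^M(\bar{t}(x_{\bar{v}}))$ holds, and $\langle\bar{t},\rho\rangle\in C_\varphi$.
\end{proof}

\begin{lem}\label{lem:model}
$M\models ZF$, and $\A$ is a generating system that is definable over $M$ without parameters.
\end{lem}

\begin{proof}
If $\bar{a}\equiv_1\bar{b}$, then the two tuples fit the same sketches. So by Lemma \ref{lem:cont}, $\A$ is generating in $M$ and $\A\restriction(\kappa+1)$ is generating in $M_\kappa$.

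Fix $\kappa\in K$, and let $\lambda^+$ be the next member of $K$. We show by induction that
\[
V_\alpha^M=V_\alpha^{M_\kappa}\qquad\text{for all }\alpha<\lambda.
\]
Only the successor step needs attention. Let $Y=V_\alpha^{M_\kappa}$. This set has size less than $\lambda$ in the extension by the factors with tag at most $\kappa$. By the chain condition, there is a set $I\in L$ of fewer than $\lambda$ terms for $\A\restriction(\kappa+1)$ such that every member of $Y$ is $s(\bar{a})$, for some $s\in I$ and closed $\bar{a}$ from these towers.

Let $z=t(\bar{b}\bar{c})$ be a subset of $Y$, where $\bar{b}$ comes from the towers up to $\kappa$ and $\bar{c}$ comes from the later ones. A sketch for $\bar{a}\bar{b}\bar{c}$ splits into a sketch $\rho$ for $\bar{a}\bar{b}$ and a sketch $\rho'$ for $\bar{c}$. Let $J$ be the set of pairs $\langle s,\rho\rangle$ with $s\in I$ such that, for some $\rho'$ fitted by $\bar{c}$, the combined sketch guarantees ``$s\in t$'' in the sense of Lemma \ref{lem:cont}.

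The set $J$ belongs to the extension of $L$ by the finitely many level $1$ entries of $\bar{c}$. This extension is by ${<}\lambda^+$-closed forcing, and $J$ is a subset of a set of size less than $\lambda$ in $L$. So $J\in L$. Thus
\[
z=\{y\in Y:y=s(\bar{a})\text{ and $\bar{a}\bar{b}$ fits $\rho$, for some closed $\bar{a}$ and some }\langle s,\rho\rangle\in J\}
\]
belongs to $M_\kappa$. This completes the induction. It follows that $V_\alpha^M\in M$ for every $\alpha$, and so Powerset holds in $M$.

By Lemma \ref{lem:cont}, any relation definable over $M$ from parameters in $M_\kappa$ has a restriction to $M_\kappa$ that is definable over $M_\kappa$. So Separation in $M$ follows from Separation in the $M_\kappa$. For Collection, apply this observation to the function that gives the least rank of a witness in $M$. Replacement in $M_\kappa$ bounds that function on a given set, so some $V_\alpha^M$ contains enough witnesses. The remaining axioms are immediate.

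Finally, $\A\restriction(\kappa+1)$ has rank less than $\kappa+\omega\cdot2$, so
\[
M_\kappa=L(V_{\kappa+\omega\cdot2})^M.
\]
By Corollary \ref{cor:unique}, $\A\restriction(\kappa+1)$ is the only set that this inner model regards as a generating system. This defines $\A$ over $M$ without parameters.
\end{proof}

\subsection{Main proof}

Let $\sigma$ say that $K$ is unbounded and that the formula just obtained defines a generating system indexed by $K$.

\begin{proof}[Proof of Theorem \ref{thm:sigma}]
Lemma \ref{lem:model} gives the consistency of $ZF+\sigma$. For solidity, let $\M$ be a retract of $\N$, where these are models of $KP+\sigma$ with systems $\A$ and $\B$. Let $f$ be given by Proposition \ref{prop:rigid}.

On level $0$, $f$ maps each $\kappa\in K^\M$ isomorphically onto an ordinal of $\N$. These maps cohere, so their union is a definable isomorphism $j$ from $Ord^\M$ onto an initial segment of $Ord^\N$. The tower on $\kappa$ is carried onto the tower on $j(\kappa)$. By Lemma \ref{lem:basic}(3), $j$ extends to an isomorphism from $L^\M$ onto either $L^\N$ or some $L_\eta^\N$. Since $K$ is defined in $L$, the class $j[K^\M]$ is $K^\N$ in the first case, and is the set $K^{L_\eta}$ of $\N$ in the second.

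Let $\B'$ be the restriction of $\B$ to $j[K^\M]$, and let $X'_\mu$ and $R'_\mu$ be formed from $\B'$. The bisimulation induced by $f$ and $j$ gives isomorphisms $\langle X_\kappa,\in,R_\kappa\rangle\cong\langle X'_{j(\kappa)},\in,R'_{j(\kappa)}\rangle$. By Lemma \ref{lem:basic}(2) and (3), these extend to a single isomorphism, definable over $\N$, from $\M$ onto
\[
\bigcup\{L_{j(\delta)}(X'_{j(\kappa)},R'_{j(\kappa)}):\kappa\in K^\M,\ \delta\in Ord^\M\}.
\]
In the second case this union is a set of $\N$ by $\Sigma_1$-Replacement, which contradicts Lemma \ref{lem:basic}(4). So we are in the first case. Then $\B'=\B$, and the union is all of $\N$.
\end{proof}

In particular, if $ZF$ is consistent, adding $\sigma$ and any quantifier bounded set of theorems of $ZF$ to $KP$ gives a consistent solid theory. The same example shows that Choice cannot be removed from the Definable Countable Enumeration Lemma.

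\begin{cor}
No model of $KP+\sigma$ has a definable class surjection from its natural numbers onto its universe, even with parameters.
\end{cor}

\begin{proof}
Otherwise some countable model $\M_0$ would have one. The group $G$ of Section \ref{subsec:aut} fixes the natural numbers and the old parameters, so it would be trivial. But it moves every high point, by Lemma \ref{lem:hom}(2).
\end{proof}

\begin{thebibliography}{99}

\bibitem[Aguilera and Kouptchinsky(2024)]{AK}
J.~P. Aguilera and T.~Kouptchinsky. The limits of determinacy in higher-order arithmetic. arXiv:2411.04786, 2024.

\bibitem[Devlin(1984)]{Devlin}
K.~J. Devlin. \emph{Constructibility}. Springer, 1984.

\bibitem[Enayat(2016)]{Enayat}
A.~Enayat. Variations on a Visserian theme. In \emph{Liber Amicorum Alberti}. College Publications, 2016. arXiv:1702.07093.

\bibitem[Enayat and {\L}e{\l}yk(2024)]{EL}
A.~Enayat and M.~{\L}e{\l}yk. Categoricity-like properties in the first order realm. \emph{Journal for the Philosophy of Mathematics}, 1, 2024.

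\bibitem[Enayat et~al.(2026)]{ELM}
A.~Enayat, M.~{\L}e{\l}yk and J.~Molenda. Solidity and categoricity in set theory. arXiv:2612.48524, 2026.

\bibitem[Freire and Hamkins(2021)]{FH}
A.~R. Freire and J.~D. Hamkins. Bi-interpretation in weak set theories. \emph{Journal of Symbolic Logic}, 86, 2021.

\bibitem[Freire and Williams(2025)]{FW}
A.~R. Freire and K.~J. Williams. Non-tightness in class theory and second-order arithmetic. \emph{Journal of Symbolic Logic}, 2025. doi:10.1017/jsl.2023.38.

\bibitem[Friedman(1971)]{Friedman}
H.~M. Friedman. Higher set theory and mathematical practice. \emph{Annals of Mathematical Logic}, 2:325--357, 1971.

\bibitem[Glazer and Meadows(2026)]{GM}
E.~Glazer and T.~Meadows. Loose inductive set theories. arXiv:2610.41862, 2026.

\bibitem[Gruza et~al.(2025)]{GKL}
P.~Gruza, L.~A. Ko{\l}odziejczyk and M.~{\L}e{\l}yk. Tightness and solidity in fragments of Peano Arithmetic. arXiv:2512.09120, 2025.

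\bibitem[Halpern and L\'evy(1971)]{HL}
J.~D. Halpern and A.~L\'evy. The Boolean prime ideal theorem does not imply the axiom of choice. In \emph{Axiomatic Set Theory}, Proceedings of Symposia in Pure Mathematics 13, Part I, 83--134, 1971.

\bibitem[Hamkins and Williams(2019)]{HWi}
J.~D. Hamkins and K.~J. Williams. The $\Sigma_1$-definable universal finite sequence. arXiv:1909.09100, 2019.

\bibitem[Hamkins and Woodin(2017)]{HWo}
J.~D. Hamkins and W.~H. Woodin. The universal finite set. arXiv:1711.07952, 2017.

\bibitem[Hayut and Shani(2024)]{HS}
Y.~Hayut and A.~Shani. Intermediate models with deep failure of choice. arXiv:2407.02033, 2024.

\bibitem[Kripke(1962)]{Kripke}
S.~A. Kripke. ``Flexible'' predicates of formal number theory. \emph{Proceedings of the American Mathematical Society}, 13:647--650, 1962.

\bibitem[Martin(1968)]{Martin68}
D.~A. Martin. The axiom of determinateness and reduction principles in the analytical hierarchy. \emph{Bulletin of the American Mathematical Society}, 74:687--689, 1968.

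\bibitem[Martin(1975)]{Martin75}
D.~A. Martin. Borel determinacy. \emph{Annals of Mathematics}, 102:363--371, 1975.

\bibitem[Monro(1973)]{Monro}
G.~P. Monro. Models of ZF with the same sets of sets of ordinals. \emph{Fundamenta Mathematicae}, 80:105--110, 1973.

\bibitem[Shani(2018)]{Shani}
A.~Shani. Borel reducibility and symmetric models. arXiv:1810.06722, 2018.

\bibitem[Visser(2006)]{Visser}
A.~Visser. Categories of theories and interpretations. In \emph{Logic in Tehran}, Lecture Notes in Logic 26, 284--341, 2006.

\end{thebibliography}
\end{document}
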